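\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\sF}{\mathscr F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bd}{\mathbf d}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tr}{\operatorname{tr}}
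\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\begin{document}

\title[A short proof of strong propagation of chaos]
{A short proof of strong propagation of chaos for McKean--Vlasov SDEs with singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hao, R\"ockner and Zhang on strong well-posedness and pathwise convergence for particle systems with mixed $L^{\bp}$-interactions and multiplicative noise. A single $L^2$-Morrey norm replaces the mixed norms. A dyadic stopping argument replaces the maximal function and the stochastic Gronwall inequality. One entropy estimate handles both singular and bounded kernels, with no compactness argument. The proof also gives convergence in mean square, and the rate $1/N$ for singular kernels when the initial relative entropy is bounded.
\end{abstract}

\maketitle
\tableofcontents

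\section{Introduction}

Let $T>0$, and let three Borel maps be given: a kernel $\phi_t(x,y)\in\R^m$, a nonlinearity $F(t,x,r)\in\R^d$ and a $d\times d$ matrix $\sigma(t,x)$, where $t\in[0,T]$, $x,y\in\R^d$ and $r\in\R^m$. Put
$$
(\phi_t\circledast\mu)(x):=\int_{\R^d}\phi_t(x,y)\,\mu(\mathrm dy),\qquad
b(t,x,\mu):=F\big(t,x,(\phi_t\circledast\mu)(x)\big),
$$
the integral being read as $0$ where it does not converge absolutely. On a stochastic basis $(\Omega,\sF,\PP,(\sF_t))$ carrying independent Brownian motions $W^1,W^2,\dots$, we compare the particle system
\begin{equation}\label{PS}
\mathrm dX^{N,i}_t=b\big(t,X^{N,i}_t,\eta_{\bX^N_t}\big)\dif t+\sigma\big(t,X^{N,i}_t\big)\dif W^i_t,\qquad
\eta_{\bX^N_t}:=\frac1N\sum_{j=1}^N\delta_{X^{N,j}_t},
\end{equation}
where $\bX^N=(X^{N,1},\dots,X^{N,N})$, with the distribution-dependent SDE (DDSDE)
\begin{equation}\label{MV}
\mathrm dX_t=b(t,X_t,\mu_t)\dif t+\sigma(t,X_t)\dif W^1_t,\qquad \mu_t:=\operatorname{Law}(X_t).
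\end{equation}
Initial values are $\sF_0$-measurable. The only integrability asked of a solution is that its drift be almost surely integrable in time.

Hao, R\"ockner and Zhang \cite[Theorem 1.1]{HRZ} proved that both equations are strongly well posed for $L^\bp$-singular kernels, that $X^{N,1}$ converges to $X$ on the level of trajectories, and that the convergence has a rate when the kernel is bounded. Our purpose is to give a much shorter proof of this theorem, under the same hypotheses.

\subsection{Propagation of chaos}
We first place the result among its neighbours.

\smallskip
\noindent{\bf Chaotic initial data.} Symmetric laws $\mu^N_0$ on $(\R^d)^N$ are \emph{$\mu_0$-chaotic} if their $k$-particle marginals tend weakly to $\mu_0^{\otimes k}$ for each $k$. By \cite[Proposition 2.2]{Sz}, this holds exactly when the empirical measure tends to $\mu_0$ in probability. We measure that convergence by the bounded Lipschitz distance
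$$
\bd(\nu,\nu'):=\sup\Big\{\int g\dif(\nu-\nu'):\ \|g\|_\infty\le1,\ \|\nabla g\|_\infty\le1\Big\}\le2 .
$$

\noindent{\bf Convergence of laws.} Bounded measurable interactions were treated by Jabin and Wang \cite{JW16,JW18} with relative entropy, and by Lacker \cite{La18,La21}. For $L^p$-kernels see \cite{To,HHMT,Han,CRT}. The work closest to our Section \ref{S5} is that of Hao, Zhang and Zhao \cite{HZZ}. For kinetic systems with additive noise and Kato class convolution kernels, they bound the entropy on path space by viewing the interaction as an $L^2(\mathrm dt)$-valued sum and proving a subgaussian inequality for it.

\smallskip
\noindent{\bf Convergence of trajectories.} For Lipschitz coefficients, the mean square error is $O(1/N)$ by the coupling argument of McKean (see \cite{Sz}). For singular coefficients one needs a stability estimate for SDEs. This is usually obtained from Zvonkin's transformation \cite{Zv}, as in \cite{HRZ,GL}. Rates for singular systems with additive fractional noise are proved in \cite{GLM}. The strong theory of Krylov and R\"ockner \cite{KR} has been extended to Kato and Morrey classes by Yang and Zhang \cite{YZ} and by Krylov \cite{Kr}. We know of no proof of the whole of \cite[Theorem 1.1]{HRZ} other than the original one.

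\subsection{Main results}
Let $\mathscr I^o$ be the set of $(q,\bp)\in(2,\infty)^{1+d}$ with $\frac2q+|\frac1\bp|<1$, where $|\frac1\bp|:=\sum_i\frac1{p_i}$. Given an ordering $\bx$ of the $d$ coordinates, $\LL^\bp_\bx$ denotes the iterated Lebesgue space with exponents $p_1,\dots,p_d$ in that order. Set
$$
\|f\|_{\wt\LL^\bp_\bx}:=\sup_{z\in\R^d}\|f\one_{z+[-1,1]^d}\|_{\LL^\bp_\bx},\qquad
\LL^q_T(\wt\LL^\bp_\bx):=L^q\big([0,T];\wt\LL^\bp_\bx\big).
$$
The smooth cutoffs used in \cite{HRZ} give an equivalent norm. The hypotheses are those of \cite{HRZ}.

\begin{itemize}
\item[{\bf (H$^\sigma$)}] For some $\kappa_0\ge1$, $\gamma_0\in(0,1]$, $(q_0,\bp_0)\in\mathscr I^o$ and some ordering $\bx_0$,
\begin{gather*}
\kappa_0^{-1}|v|\le|\sigma(t,x)v|\le\kappa_0|v|,\qquad |\sigma(t,x)-\sigma(t,y)|\le\kappa_0|x-y|^{\gamma_0},\\
\|\nabla\sigma\|_{\LL^{q_0}_T(\wt\LL^{\bp_0}_{\bx_0})}\le\kappa_0 .
\end{gather*}
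\item[{\bf (H$^b$)}] We have $\phi_t(x,x)=0$ and, for some $\kappa_1>0$ and some Borel $h\ge0$,
\begin{equation}\label{F}
|F(t,x,r)|\le h(t,x)+\kappa_1|r|,\qquad |F(t,x,r)-F(t,x,r')|\le\kappa_1|r-r'|.
\end{equation}
For some $(q,\bp)\in\mathscr I^o$ and some ordering $\bx$, we have $\|h\|_{\LL^q_T(\wt\LL^\bp_\bx)}\le\kappa_1$ and
$$
\kappa_\phi:=\Big(\int_0^T\sup_y\big(\|\phi_t(\cdot,y)\|^q_{\wt\LL^\bp_\bx}+\|\phi_t(y,\cdot)\|^q_{\wt\LL^\bp_\bx}\big)\dif t\Big)^{1/q}<\infty .
$$
\end{itemize}
Write $\Theta:=(d,m,\gamma_0,\kappa_0,\kappa_1,q_0,\bp_0,q,\bp)$, a list that does not contain $\kappa_\phi$, and
\begin{equation}\label{alpha}
\alpha:=1-\max\big\{\tfrac2q+|\tfrac1\bp|,\ \tfrac2{q_0}+|\tfrac1{\bp_0}|\big\}\in(0,1).
\end{equation}

\begin{theorem}\label{Main}
Assume {\bf (H$^\sigma$)} and {\bf (H$^b$)}. For arbitrary initial values $\bX^N_0$ and $X_0$, equations \eqref{PS} and \eqref{MV} have pathwise unique strong solutions. Let $\mu^N_0$ be the law of $\bX^N_0$, and put
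$$
\mathcal D_N:=\E\sup_{t\le T}|X^{N,1}_t-X_t|^2,\qquad \mathcal D_N^0:=\E|X^{N,1}_0-X_0|^2 .
$$
\begin{enumerate}[(i)]
\item {\bf (Singular kernel)} With $C=C(T,\Theta,\kappa_\phi)$,
\begin{equation}\label{R1}
\mathcal D_N\le C\Big(\mathcal D^0_N+\frac1N+\E\,\bd(\eta_{\bX^N_0},\mu_0)^{\frac\alpha{1+\alpha}}\Big).
\end{equation}
In particular, $\mathcal D_N\to0$ if $\mu^N_0$ is symmetric and $\mu_0$-chaotic and $\mathcal D_N^0\to0$.
\item {\bf (Bounded kernel)} If $\phi$ is bounded, then with $C_i=C_i(T,\Theta)$ and $\cH$ the relative entropy,
\begin{equation}\label{R2}
\mathcal D_N\le C_1\e^{C_2\|\phi\|_\infty^2}\Big(\mathcal D^0_N+\frac{\cH(\mu^N_0|\mu_0^{\otimes N})+1}N\Big).
\end{equation}
If $\phi$ is unbounded, \eqref{R2} holds with the prefactor replaced by $C(T,\Theta,\kappa_\phi)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{HRZ} the error is measured by the moment of order $2\gamma$ with $\gamma<1$, and the prefactor is $C_1\e^{C_2\|\phi\|^\delta_\infty}$ with $\delta>2$. That statement follows from Theorem \ref{Main} by Jensen's inequality and $\|\phi\|_\infty^2\le1+\|\phi\|_\infty^\delta$. The second theorem of \cite{HRZ}, on moderate interactions, is not considered here.
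\end{remark}

\noindent{\bf Example.} Take $d\ge2$ and $\phi_t(x,y)=c_t(x,y)|x-y|^{-a}\one_{x\ne y}$, with $c$ bounded and $0<a<1$. If the initial values are i.i.d.\ and $X_0=X^{N,1}_0$, then part (ii) gives McKean's rate $\mathcal D_N\le C/N$.

\subsection{Structure of the paper}
The proof in \cite{HRZ} uses maximal regularity and a maximal inequality in mixed norms, Zvonkin's diffeomorphism, heat kernel bounds with singular drift, and the stochastic Gronwall inequality. It also uses a partial Girsanov transform, tightness and identification of limits for random measures on path space, and a combinatorial exponential law of large numbers. We need none of these. Apart from textbook stochastic calculus, we quote only two classical facts about the operator \emph{without drift} (Subsection \ref{S22}) and standard entropy inequalities (Subsection \ref{S41}).

Section \ref{S2} replaces the mixed norms by a Morrey norm, which ignores the order of the coordinates and survives the passage to $\R^{dN}$. The PDE estimate we need then follows by an integration by parts.

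Section \ref{S3} proves a mean square stability estimate. Its key step is Lemma \ref{Two}, a dyadic stopping argument in the spirit of Garsia's lemma \cite{Ga} that we have not seen in this form. The drift is handled by the It\^o--Tanaka trick. Fedrizzi and Flandoli \cite{FF} iterate this trick instead of changing variables (see also \cite{Lu}); we replace the iteration by a supremum over test functions. The resulting well-posedness theorem is close to results in \cite{YZ,Kr}, which we do not use.

Section \ref{S4} solves \eqref{MV} by the contraction argument of \cite{La18}, and bounds the drifts in \eqref{PS} uniformly in $N$ by looking at two particles at a time.

Section \ref{S5} estimates the mean-field error by the entropy method of \cite{JW16,JW18}, in the path space form of \cite{HZZ}. The concentration inequality is replaced by the chain rule and Pinsker's inequality, a combination also used in \cite{La21,WZ}. Allowing an arbitrary product measure as reference makes one estimate serve for both parts of Theorem \ref{Main}. Section \ref{S6} concludes.

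Throughout, $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm, $\|\cdot\|_\var$ is the total mass of the variation, and $\CC_t:=C([0,t];\R^d)$. Constants $C$ may change at each occurrence. As $\sigma$ is bounded, we may assume $\gamma_0<1$.

\section{Preliminaries}\label{S2}

In this section and the next the state space is $\R^n$; later $n$ will be $d$, $2d$ or $dN$. We fix $\alpha\in(0,1)$, and $C$ depends only on $(n,\alpha,\kappa_0,\gamma_0)$.

\subsection{Morrey spaces}
Let $K_r(x):=x+[-r,r]^n$. For a Borel function $f(t,x)$, extended by zero outside its time interval, define
$$
[f]^2:=\sup_{s\in\R,\ x\in\R^n,\ 0<r\le1}\ r^{-n-2\alpha}\int_s^{s+r^2}\!\!\int_{K_r(x)}|f(t,y)|^2\dif y\dif t .
$$
This norm is translation invariant, increases with $|f|$, and obeys Minkowski's integral inequality.

\begin{lemma}\label{Mor}
\begin{enumerate}[(i)]
\item $[f]\le2^{n/2}\|f\|_\infty$. If $n=d$, $(q,\bp)\in\mathscr I^o$ and $\alpha\le1-\frac2q-|\frac1\bp|$, then $[f]\le2^{d/2}\|f\|_{\LL^q_T(\wt\LL^\bp_\bx)}$.
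\item For $0<\lambda\le1$, the function $f^\lambda(t,x):=\lambda f(\lambda^2t,\lambda x)$ satisfies $[f^\lambda]\le\lambda^\alpha[f]$.
\item $[f(\cdot,\cdot+z)-f]\le|z|\,[\nabla f]$ for every $z\in\R^n$.
\item Let $\pi$ be a finite measure on $[0,1]\times\R^n$. If $\int f\dif\pi\le M[f]$ for some $M$ and all $0\le f\in C^\infty_c(\R^{1+n})$, then $\pi$ is absolutely continuous. If $\pi$ is absolutely continuous and $k\in\{1,2\}$, then each real $f\in L^k(\pi)$ is the limit in $L^k(\pi)$ of functions $f_j\in C_c^\infty$ with $[f_j]\le[f]$, which are nonnegative if $f$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound is clear. H\"older's inequality in each coordinate gives $\|f(t)\|_{L^2(K_r(x))}\le(2r)^{d/2-|1/\bp|}\|f(t)\|_{\wt\LL^\bp_\bx}$. H\"older's inequality in time contributes the factor $r^{1-2/q}$.

(ii) This is a change of variables.

(iii) Apply Minkowski's inequality to $f(t,x+z)-f(t,x)=\int_0^1z\cdot\nabla f(t,x+\theta z)\dif\theta$, which holds for almost every $(t,x)$.

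(iv) The indicator of a compact null set lies below functions $f_j\in C^\infty_c$ with $0\le f_j\le1$ and $\int f_j\to0$. Then
$$[f_j]^2\le\sup_{r\le1}\min\Big\{2^nr^{2-2\alpha},\,r^{-n-2\alpha}\!\int f_j\Big\}\to0,$$
so the set is $\pi$-null. For the second claim, replace $f$ by $f\one_{\{|f|+|x|\le j\}}$ and then mollify. Neither step increases the norm, and the mollifications converge boundedly and almost everywhere.
\end{proof}

\subsection{The PDE without drift}\label{S22}
We say that $\sigma:\R_+\times\R^n\to\R^{n\times n}$ satisfies {\bf (S$_\eps$)} if
$$
\kappa_0^{-1}|v|\le|\sigma(t,x)v|\le\kappa_0|v|,\qquad
|\sigma(t,x)-\sigma(t,y)|\le\eps|x-y|^{\gamma_0},\qquad [\nabla\sigma]\le\eps .
$$
\emph{Until Theorem \ref{WP} we assume {\bf (S$_\eps$)}, with $\eps\le1$ small in terms of $(n,\alpha,\kappa_0,\gamma_0)$.} The smallness will come from scaling. Put $a:=\frac12\sigma\sigma^*$. We quote two facts, which use only ellipticity and H\"older continuity.

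\smallskip
\noindent{\bf Gaussian bounds} (\cite[Theorem 1.2]{MPZ} with zero drift). The equation $\mathrm dZ_t=\sigma(t,Z_t)\dif W_t$ is weakly well posed. It has a transition density $p$ such that, for $0<t-s\le1$,
\begin{equation}\label{Gauss}
|\nabla_x^jp(s,x,t,y)|\le C(t-s)^{-\frac{n+j}2}\e^{-\frac{|x-y|^2}{C(t-s)}},\qquad j=0,1,2 .
\end{equation}

\noindent{\bf Classical solvability} (\cite[Theorem 2.8 and Remark 2.9]{KP}). For $f\in C_c^\infty(\R^{1+n})$ and $S\in(0,1]$, there is a continuous function $u=:R_Sf$ on $[0,S]\times\R^n$, Lipschitz in $t$ and with $\sup_t\|u(t)\|_{C^{2+\gamma_0}}<\infty$, that solves
$$
\partial_tu+\tr(a\nabla^2u)+f=0,\qquad u(S)=0
$$
in time-integrated form.

\smallskip
It\^o's formula applies to such a function, as one sees by mollifying it in $t$. Applied along $Z$, it gives
$$
R_Sf(s,x)=\int_s^S\!\!\int p(s,x,t,y)f(t,y)\dif y\dif t .
$$

\begin{lemma}\label{PDE}
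For $f\in C^\infty_c(\R^{1+n})$ and $0\le s\le S\le1$,
\begin{gather}
|\nabla^jR_Sf(s,x)|\le C(S-s)^{\frac{1+\alpha-j}2}[f]\quad(j=0,1),\qquad R_S(f^2)\le CS^\alpha[f]^2,\label{P1}\\
[\nabla^2R_1f]\le C[f].\label{P2}
\end{gather}
\end{lemma}

\begin{proof}
Let $[f]=1$ and $0<\rho\le1$. Tile $\R^n$ by the cubes $K_\rho(x+2\rho k)$, $k\in\mathbb Z^n$. On the product of $[s,s+\rho^2]$ with such a cube, $f^2$ has integral at most $\rho^{n+2\alpha}$, and hence $|f|$ has integral at most $C\rho^{n+1+\alpha}$. Summing against \eqref{Gauss} gives
\begin{equation}\label{shell}
\int_{s+\rho^2/4}^{s+\rho^2}\!\int|\nabla^j_xp|\,|f|\dif y\dif t\le C\rho^{1+\alpha-j},\qquad
\int_{s+\rho^2/4}^{s+\rho^2}\!\int p\,f^2\dif y\dif t\le C\rho^{2\alpha}.
\end{equation}
The sum over $\rho=2^{-l}\sqrt{S-s}$, $l\ge0$, is \eqref{P1}.

To prove \eqref{P2}, fix $s_0\in[0,1)$, $x_0\in\R^n$ and $r\le1$. Put $I:=[s_0,s_0+r^2]\cap[0,1]$ and $S:=(s_0+2r^2)\wedge1$. We must show that $\int_I\int_{K_r(x_0)}|\nabla^2R_1f|^2\le Cr^{n+2\alpha}$.

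For $s\in I$, the difference $(R_1f-R_Sf)(s,x)=\int_S^1\int pf$ involves only times $t\ge s+r^2$. Summing \eqref{shell} with $j=2$ over $\rho=2^{-l}\ge r$, we bound its Hessian by $Cr^{\alpha-1}$. This contributes $Cr^{n+2\alpha}$, as required.

It remains to treat $R_Sf$. Take a smooth cutoff $\chi$ that equals $1$ on $K_r(x_0)$, is supported in $K_{2r}(x_0)$, and satisfies $|\nabla^j\chi|\le Cr^{-j}$ for $j\le2$. By \eqref{P1}, on $[s_0,S]$ the function $v:=\chi R_Sf$ satisfies
$$
\partial_tv+\tr(a\nabla^2v)=g,\qquad v(S)=0,\qquad |g|\le(|f|+Cr^{\alpha-1})\one_{K_{2r}(x_0)} .
$$
Let $\|\cdot\|$ be the norm of $L^2([s_0,S]\times\R^n)$, so that $\|g\|^2\le Cr^{n+2\alpha}$. Multiply the equation by $\Delta v$ and integrate. The time derivative gives $\frac12\int|\nabla v(s_0)|^2\ge0$. By Plancherel's theorem,
$$
\|\Delta v\|=\|\nabla^2v\|,\qquad \iint\tr\big(a(t,x_0)\nabla^2v\big)\Delta v\ge\tfrac12\kappa_0^{-2}\|\nabla^2v\|^2 .
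$$
Finally, $|a(t,x)-a(t,x_0)|\le C\eps$ on the support of $v$. Therefore $(\frac12\kappa_0^{-2}-C\eps)\|\nabla^2v\|\le\|g\|$, which finishes the proof.
\end{proof}

\section{SDEs with Morrey drifts}\label{S3}

We consider It\^o processes
\begin{equation}\label{Ito}
\mathrm dY_t=\xi_t\dif t+\sigma(t,Y_t)\dif W_t,
\end{equation}
where $\xi$ is progressively measurable and almost surely integrable, and in particular solutions of
\begin{equation}\label{SDE}
\mathrm dX_t=b(t,X_t)\dif t+\sigma(t,X_t)\dif W_t .
\end{equation}
All drifts vanish for large $t$. Our hypotheses are invariant under time shifts. Hence any statement about $Y$ also applies to $Y_{s+\cdot}$ under $\PP(\cdot\,|A)$, for $A\in\sF_s$ with $\PP(A)>0$. We call this \emph{restarting}.

\subsection{Krylov estimates}

\begin{lemma}\label{Kry}
Let $Y$ satisfy \eqref{Ito}, let $\tau\le S\le1$ with $\tau$ a stopping time, and let $[f]<\infty$. Then
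\begin{align}
\E\int_0^\tau|f(t,Y_t)|\dif t&\le C[f]\Big(1+\E\int_0^\tau|\xi_t|\dif t\Big),\label{K1}\\
\E\int_0^\tau|f(t,Y_t)|^2\dif t&\le CS^\alpha[f]^2\Big(1+\E\int_0^\tau|\xi_t|^2\dif t\Big).\label{K2}
\end{align}
\end{lemma}

\begin{proof}
By localization we may assume that $\int_0^\tau|\xi_t|\dif t$ is bounded. First let $0\le f\in C_c^\infty$. It\^o's formula for $R_Sf(t,Y_t)$ and \eqref{P1} give \eqref{K1}.

Next let $M:=CS^\alpha[f]^2$ be the bound in \eqref{P1}, so that $v:=R_S(f^2)/M$ takes values in $[0,1]$. The drift of $\e^{-v(t,Y_t)}$ is
$$
\e^{-v}\Big(\frac{f^2}M-\xi\cdot\nabla v+\frac12|\sigma^*\nabla v|^2\Big)\ge\frac{f^2}{\e M}-\frac12|\sigma^{-1}\xi|^2 .
$$
Taking expectations gives \eqref{K2}.

Now apply Lemma \ref{Mor}(iv) to the occupation measure $f\mapsto\E\int_0^\tau f(t,Y_t)\dif t$. It is absolutely continuous, and both estimates extend to bounded $f\ge0$. Monotone convergence gives the general case.
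\end{proof}

\begin{definition}
A process \eqref{Ito} is \emph{tame} if $\E\big(\int_s^{s+1}|\xi_t|^2\dif t\,\big|\,\sF_s\big)\le1$ for all $s\ge0$.
\end{definition}

For a tame process and $S\le1$, restarting \eqref{K2} gives
\begin{equation}\label{K3}
\E\Big(\int_s^{s+S}|f(t,Y_t)|^2\dif t\,\Big|\,\sF_s\Big)\le CS^\alpha[f]^2 .
\end{equation}
Here $s$ may also be a bounded stopping time, by approximation from above with discrete ones.

We recall Khasminskii's lemma. Let $A$ be adapted, continuous and nondecreasing, with $A_0=0$ and $\E(A_S-A_s|\sF_s)\le\frac12$ for all $s\le S$. Then $\E A_S^k\le k!\,2^{-k}$, and so $\E\e^{A_S}\le2$. Thus \eqref{K3} implies
\begin{equation}\label{Kh}
\E\exp\Big(\frac1{CS^\alpha M^2}\int_s^{s+S}|f(t,Y_t)|^2\dif t\Big)\le2\qquad\text{whenever }[f]\le M .
\end{equation}
In particular, if $[f]<\infty$, then $\sigma^{-1}f(t,Y_t)$ satisfies Novikov's condition on all sufficiently short intervals. By \cite[Corollary 3.5.14]{KS}, Girsanov's theorem allows us to add $f(t,Y_t)$ to the drift of a tame process.

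The next lemma uses the perturbation argument of Stroock and Varadhan \cite{SV}.

\begin{lemma}\label{Weak}
Let $[b]\le\eps$. Then \eqref{SDE} has a weak solution for each initial law, and every weak solution is tame. Any two weak solutions $X,X'$ with initial laws $\nu,\nu'$ satisfy
\begin{equation}\label{W1}
\Big|\E\int_0^1f(t,X_t)\dif t-\E\int_0^1f(t,X'_t)\dif t\Big|\le C[f]\,\bd(\nu,\nu').
\end{equation}
\end{lemma}

\begin{proof}
The driftless process $Z$ is tame. Girsanov's theorem therefore turns it into a weak solution $X^\circ$ with $\int_0^1|b(t,X_t^\circ)|^2\dif t<\infty$ almost surely.

Take $f=b$ in \eqref{K1} and \eqref{K2}. Stop when the integral on the right reaches $j$, absorb that integral using $C\eps\le\frac12$, and let $j\to\infty$. For every weak solution $X$ we get
\begin{equation}\label{W2}
\E\int_0^1|b(t,X_t)|\dif t\le1,\qquad\E\int_0^1|b(t,X^\circ_t)|^2\dif t\le1 .
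\end{equation}

Let $\Lambda$ be the supremum of the left side of \eqref{W1} over real $f$ with $[f]\le1$. It is finite by \eqref{K1} and \eqref{W2}. By Lemma \ref{Mor}(iv) it suffices to take $f\in C_c^\infty$. For $u:=R_1f$, It\^o's formula gives
$$
\E\int_0^1f(t,X_t)\dif t=\int u(0,x)\,\nu(\mathrm dx)+\E\int_0^1(b\cdot\nabla u)(t,X_t)\dif t,
$$
and likewise for $X'$. By \eqref{P1}, $|u|+|\nabla u|\le C$ and $[b\cdot\nabla u]\le C\eps$. Hence $\Lambda\le C\bd(\nu,\nu')+C\eps\Lambda$, which proves \eqref{W1}.

In particular, $X$ has the same occupation measure on $[0,1]$ as the solution $X^\circ$ with the same initial law. So $\E\int_0^1|b(t,X_t)|^2\dif t\le1$ by \eqref{W2}. Restarting shows that $X$ is tame.
\end{proof}

\subsection{Stability and strong well-posedness}
The following lemma says that, along tame processes, a Sobolev function behaves like a Lipschitz one.

\begin{lemma}\label{Two}
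Let $X,Y$ be tame processes on the same stochastic basis, and put $D:=\sup_{t\le1}|X_t-Y_t|$. If $g$ is Borel and $[g(\cdot,\cdot+z)-g]\le L|z|$ for all $z\in\R^n$, then
$$
\E\int_0^1|g(t,X_t)-g(t,Y_t)|^2\dif t\le CL^2\,\E D^2 .
$$
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$, let $g_k(t,x)^2$ be the average of $|g(t,x+z)-g(t,x)|^2$ over the ball $|z|\le2^{k+2}$. By Fubini's theorem, $[g_k]\le2^{k+2}L$.

Suppose $|x-y|\le2^{k+1}$. Average the inequality
$$|g(t,x)-g(t,y)|^2\le2|g(t,x')-g(t,x)|^2+2|g(t,x')-g(t,y)|^2$$
over $|x'-x|\le2^{k+1}$. This ball lies within distance $2^{k+2}$ of both $x$ and $y$, so
$$
|g(t,x)-g(t,y)|^2\le2^{n+1}\big(g_k(t,x)^2+g_k(t,y)^2\big).
$$

Let $\tau_k:=\inf\{t:|X_t-Y_t|\ge2^k\}\wedge1$. If $X_t\ne Y_t$, choose $k$ with $2^k\le|X_t-Y_t|<2^{k+1}$. Then $\tau_k\le t$, and the last display applies. Summing over all $k$ and using \eqref{K3} at $\tau_k$, we obtain
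\begin{align*}
\E\int_0^1|g(t,X_t)-g(t,Y_t)|^2\dif t
&\le C\sum_k\E\int_{\tau_k}^1\big(g_k(t,X_t)^2+g_k(t,Y_t)^2\big)\dif t\\
&\le CL^2\sum_k4^k\,\PP(\tau_k<1)\le CL^2\,\E\sum_{k:\,2^k\le D}4^k .
\end{align*}
The last sum is at most $\frac43D^2$.
\end{proof}

\begin{proposition}[Stability]\label{Stab}
Let $[b]\le\eps$ and let $X$ solve \eqref{SDE}. Let $Y$ be a tame process on the same basis, driven by the same $W$, with drift $b(t,Y_t)+\beta_t$. Then for every integer $T\ge1$,
$$
\E\sup_{t\le T}|X_t-Y_t|^2\le\e^{CT}\Big(\E|X_0-Y_0|^2+\E\int_0^T|\beta_t|^2\dif t\Big).
$$
\end{proposition}

\begin{proof}
By iteration it suffices to treat $T=1$. Write $\|\cdot\|$ for the norm of $L^2(\Omega)$, let $D$ be as in Lemma \ref{Two}, and put $B^2:=\E\int_0^1|\beta_t|^2\dif t$. We may assume $\|X_0-Y_0\|<\infty$. Then $\|D\|<\infty$, because both processes are tame. Define
$$
I_t(f):=\int_0^t\big(f(s,X_s)-f(s,Y_s)\big)\dif s,\qquad \Lambda:=\sup_{[f]\le1}\Big\|\sup_{t\le1}|I_t(f)|\Big\|,
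$$
the supremum being over real $f$. By \eqref{K3}, $\Lambda$ is finite, and by Lemma \ref{Mor}(iv) it suffices to take $f\in C^\infty_c$. For such $f$ put $u:=R_1f$ and $g:=\sigma^*\nabla u$. It\^o's formula gives
\begin{align*}
I_t(f)={}&\big(u(0,X_0)-u(0,Y_0)\big)-\big(u(t,X_t)-u(t,Y_t)\big)+I_t(b\cdot\nabla u)\\
&-\int_0^t\beta_s\cdot\nabla u(s,Y_s)\dif s+\int_0^t\big(g(s,X_s)-g(s,Y_s)\big)\cdot\mathrm dW_s .
\end{align*}
By Lemmas \ref{PDE} and \ref{Mor}(iii), we have $|\nabla u|\le C$, $[b\cdot\nabla u]\le C\eps$ and
$$
[g(\cdot,\cdot+z)-g]\le\big(\kappa_0[\nabla^2u]+[\nabla\sigma]\,\|\nabla u\|_\infty\big)|z|\le C|z| .
$$
Doob's inequality and Lemma \ref{Two} now yield $\Lambda\le C\|D\|+C\eps\Lambda+CB$. Hence $\Lambda\le C(\|D\|+B)$.

On the other hand,
$$
X_t-Y_t=X_0-Y_0+I_t(b)-\int_0^t\beta_s\dif s+\int_0^t\big(\sigma(s,X_s)-\sigma(s,Y_s)\big)\dif W_s .
$$
Applying Lemma \ref{Two} to $\sigma$ with $L=\eps$, we get
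$$
\|D\|\le\|X_0-Y_0\|+n\eps\Lambda+B+C\eps\|D\|\le\|X_0-Y_0\|+CB+C\eps\|D\| .
$$
The last term is absorbed into the left side.
\end{proof}

We now remove the smallness assumption.

\begin{theorem}[Strong well-posedness]\label{WP}
Suppose that $\sigma$ satisfies {\bf (S$_M$)} for some finite $M$ and that $[b]<\infty$. Then \eqref{SDE} has a pathwise unique strong solution for every initial value, and uniqueness in law holds. Moreover, $\E\int_0^T|f(t,X_t)|^2\dif t<\infty$ whenever $[f]<\infty$ and $T<\infty$.
\end{theorem}

\begin{proof}
The process $\lambda^{-1}X_{\lambda^2t}$ solves \eqref{SDE} with coefficients $b^\lambda$ and $\sigma(\lambda^2t,\lambda x)$. The gradient of the latter is $(\nabla\sigma)^\lambda$, and its H\"older constant is at most $\lambda^{\gamma_0}M$. By Lemma \ref{Mor}(ii), we may therefore assume {\bf (S$_\eps$)} and $[b]\le\eps$.

Lemma \ref{Weak} gives weak existence and, through \eqref{K3}, the last assertion. Proposition \ref{Stab} with $\beta=0$ gives pathwise uniqueness. The Yamada--Watanabe theorem completes the proof.
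\end{proof}

As for any well-posed equation, the solution is Markov, and its conditional law given $X_0=x$ is the law of the solution started at $x$. See \cite[Chapter 21]{Ka} for these facts and for the Yamada--Watanabe theorem.

\section{Well-posedness of the DDSDE and of the particle system}\label{S4}

\subsection{Relative entropy}\label{S41}
For probability measures on a Polish space, let $\cH(P|Q):=\int\log\frac{\mathrm dP}{\mathrm dQ}\dif P$ if $P\ll Q$, and $\cH(P|Q):=\infty$ otherwise. Entropy does not increase under measurable maps. On a product space it obeys the chain rule: it equals the entropy of the first marginals plus the $P$-mean entropy of the conditional laws. We also use Pinsker's inequality $\|P-Q\|^2_\var\le2\cH(P|Q)$. Finally, if $\psi\ge0$ and $\int\e^{\psi^2}\dif Q\le2$, then
\begin{equation}\label{Ent}
\int\psi^2\dif P\le\cH(P|Q)+\log2,\qquad\Big(\int\psi\dif|P-Q|\Big)^2\le4\cH(P|Q).
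\end{equation}
The second bound follows from the weighted Pinsker inequality \cite[Theorem 2.1(ii)]{BV}. For the first bound and the chain rule see \cite{DE}.

\begin{lemma}\label{Gir}
In the setting of Theorem \ref{WP}, let $X,X'$ solve \eqref{SDE} with drifts $b,b'$ of finite norm and initial laws $\nu,\nu'$. Their laws $P,P'$ on $[0,t]$ satisfy
$$
\cH(P|P')\le\cH(\nu|\nu')+\frac{\kappa_0^2}2\,\E\int_0^t|(b-b')(s,X_s)|^2\dif s .
$$
\end{lemma}

\begin{proof}
By the chain rule we may assume that $\nu=\nu'$ is a Dirac mass, and by scaling that $X$ is tame. Let $\PP'$ be the Girsanov measure on $\sF_t$ that adds $b'-b$ to the drift of $X$. By uniqueness in law, $X$ has law $P'$ under $\PP'$. Hence
$$\cH(P|P')\le\cH(\PP|_{\sF_t}\,|\,\PP')=\frac12\E\int_0^t|\sigma^{-1}(b-b')(s,X_s)|^2\dif s.\qedhere$$
\end{proof}

\subsection{Scaling}\label{S42}
From now on {\bf (H$^\sigma$)} and {\bf (H$^b$)} hold, $\alpha$ is given by \eqref{alpha}, and $C$ depends only on $\Theta$. For $t>T$, set $F$, $h$ and $\phi$ equal to zero and $\sigma$ equal to the identity. Let $\langle\phi\rangle$ be the supremum, over all continuous paths $w$, of the Morrey norms of the two functions
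$$
(t,x)\mapsto\phi_t(x,w_t),\qquad(t,y)\mapsto\phi_t(w_t,y).
$$
By Lemma \ref{Mor}(i), $[h]+[\nabla\sigma]\le C$ and $\langle\phi\rangle\le C\min\{\kappa_\phi,\|\phi\|_\infty\}$. This is our only use of the mixed norms.

The processes $\lambda^{-1}\bX^N_{\lambda^2t}$ and $\lambda^{-1}X_{\lambda^2t}$ solve \eqref{PS} and \eqref{MV} with the coefficients
$$
\sigma(\lambda^2t,\lambda x),\qquad\lambda F(\lambda^2t,\lambda x,r/\lambda),\qquad\lambda\phi_{\lambda^2t}(\lambda x,\lambda y).
$$
These satisfy \eqref{F} with $h^\lambda$ and the same $\kappa_1$. By Lemma \ref{Mor}(ii), for any $\eps=\eps(\Theta)>0$ we can choose $\lambda=\lambda(\Theta,\kappa_\phi)\le1$ so that the new coefficients satisfy
\begin{equation}\label{Small}
\text{{\bf (S$_\eps$)}},\qquad[h]\le\eps,\qquad\langle\phi\rangle\le\eps .
\end{equation}
If $\phi$ is bounded, the new kernel is bounded by $\lambda\|\phi\|_\infty$, so we can instead take
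\begin{equation}\label{lam}
\lambda=c/(1+\|\phi\|_\infty),\qquad c=c(\Theta)\in(0,1].
\end{equation}

\emph{Until the last step of Section \ref{S6} we assume \eqref{Small}, and $T$ denotes the new horizon rounded up to an integer.} We take $\eps=\eps(\Theta)$ so small that the results of Section \ref{S3} apply for $n=d$ and $n=2d$ with $C\eps$ in place of $\eps$, and that the absorptions below are valid.

\subsection{The two equations}

\begin{lemma}\label{LMV}
For every $X_0$, equation \eqref{MV} has a pathwise unique strong solution. The drift $\bar b(t,x):=b(t,x,\mu_t)$ satisfies $[\bar b]\le C\eps$.
\end{lemma}

\begin{proof}
It suffices to work on $[0,1]$ and then repeat the argument on the following unit intervals. For a probability measure $P$ on $\CC_1$ with marginals $P_t$, put $b^P(t,x):=b(t,x,P_t)$. Since $(\phi_t\circledast P_t)(x)=\int\phi_t(x,w_t)P(\mathrm dw)$, Minkowski's inequality and \eqref{F} give
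$$
[b^P]\le(1+\kappa_1)\eps,\qquad[b^P-b^{P'}]\le\kappa_1\eps\|P-P'\|_\var .
$$
Let $\Gamma P$ be the law of the solution of \eqref{SDE} with drift $b^P$ and initial value $X_0$. By Pinsker's inequality, Lemma \ref{Gir} and \eqref{K3},
$$
\|\Gamma P-\Gamma P'\|_\var^2\le C[b^P-b^{P'}]^2\le C\eps^2\|P-P'\|^2_\var .
$$
So $\Gamma$ has a unique fixed point $P$. A process solves \eqref{MV} if and only if it solves \eqref{SDE} with this drift $b^P$, and Theorem \ref{WP} applies.
\end{proof}

\begin{lemma}\label{LPS}
For every $\bX^N_0$, system \eqref{PS} has a pathwise unique strong solution. Each particle $X^{N,i}$ is a tame process in $\R^d$.
\end{lemma}

\begin{proof}
View \eqref{PS} as an SDE in $\R^{dN}$. Its block diagonal diffusion matrix satisfies {\bf (S$_M$)} for some $M$ depending on $N$. Since $\phi_t(x,x)=0$, the $i$-th block of its drift satisfies
\begin{equation}\label{bi}
|b^i(t,x^1,\dots,x^N)|^2\le2h(t,x^i)^2+\frac{2\kappa_1^2}N\sum_{j\ne i}|\phi_t(x^i,x^j)|^2 .
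\end{equation}
Cubes are products of cubes. Integrating first in $x^i$, we see that each $[b^i]$ is finite in $\R^{dN}$, and that $[\phi]\le2^{d/2}\eps$ in $\R^{2d}$. Theorem \ref{WP} gives well-posedness. It also shows that, for $s\ge0$ and $A\in\sF_s$ with $\PP(A)>0$,
$$
J:=\max_i\E\Big(\int_s^{s+1}|b^i(t,\bX^N_t)|^2\dif t\,\Big|\,A\Big)<\infty .
$$

For $j\ne i$, the pair $(X^{N,i},X^{N,j})$ is a process of the form \eqref{Ito} in $\R^{2d}$, with drift $(b^i,b^j)$. Restart at time $s$, and apply \eqref{K2} to $h$ along $X^{N,i}$ and to $\phi$ along each such pair. By \eqref{bi} we obtain $J\le C\eps^2(1+2J)$, where $C$ does not depend on $N$. Hence $J\le1$.
\end{proof}

\section{Entropy method}\label{S5}

We first prove a law of large numbers for variables whose joint law is close in entropy to a product.

\begin{lemma}\label{LLN}
Let $Q^1,\dots,Q^N$ be probability measures on a Polish space $E$. Let $\psi$ be a measurable map from $E^2$ to a separable Hilbert space such that
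$$
\int\e^{|\psi(w,w')|^2}Q^j(\mathrm dw')\le2\qquad\text{for all $w$ and $j$}.
$$
Let $(\zeta_1,\dots,\zeta_N)$ have law $P$, and put $H:=\cH(P\,|\,Q^1\otimes\dots\otimes Q^N)$. Then for each $i$,
$$
\E\Big|\sum_{j\ne i}\Big(\psi(\zeta_i,\zeta_j)-\int\psi(\zeta_i,w')\,Q^j(\mathrm dw')\Big)\Big|^2\le10N(1+H).
$$
\end{lemma}

\begin{proof}
We may assume $H<\infty$ and, after relabelling, $i=1$. For $j\ge2$, let $P^j$ be the conditional law of $\zeta_j$ given $\zeta_1,\dots,\zeta_{j-1}$, and put $H_j:=\cH(P^j|Q^j)$. By the chain rule, $\sum_j\E H_j\le H$. Write the $j$-th summand as $U_j+V_j$, where
$$
U_j:=\psi(\zeta_1,\zeta_j)-\int\psi(\zeta_1,\cdot)\dif P^j,\qquad V_j:=\int\psi(\zeta_1,\cdot)\dif(P^j-Q^j).
$$
By \eqref{Ent}, $\E|U_j|^2\le\E|\psi(\zeta_1,\zeta_j)|^2\le\E H_j+1$ and $|V_j|^2\le4H_j$. The $U_j$ are martingale differences, hence orthogonal. So the left side is at most
$$
2\sum_j\E|U_j|^2+2N\sum_j\E|V_j|^2\le2(H+N)+8NH.\qedhere
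$$
\end{proof}

For a probability measure $\nu$ on $\R^d$, let $Q_\nu$ be the law on $\CC_T$ of the solution of \eqref{SDE} with the frozen drift $\bar b$ and initial law $\nu$. Denote its marginals by $\nu_t$. The map $\nu\mapsto Q_\nu$ is affine, and $Q_{\mu_0}$ has marginals $\mu_t$. These solutions are tame by Lemma \ref{Weak}. Therefore, for any \emph{fixed} path $w\in\CC_T$, \eqref{K3} and \eqref{Kh} apply to them with
\begin{equation}\label{fw}
f(t,y)=\phi_t(w_t,y),\qquad[f]\le\eps .
\end{equation}
Define the mean-field errors and the bias of $\nu$ by
\begin{align*}
\beta^i_t&:=b\big(t,X^{N,i}_t,\eta_{\bX^N_t}\big)-\bar b\big(t,X^{N,i}_t\big),\\
\cB(\nu)&:=\sup_{w\in\CC_T}\int_0^T\big|\big(\phi_t\circledast(\nu_t-\mu_t)\big)(w_t)\big|^2\dif t .
\end{align*}

\begin{proposition}\label{MF}
For any initial law $\mu^N_0$ and any probability measures $\nu^1,\dots,\nu^N$ on $\R^d$, with mean $\bar\nu:=\frac1N\sum_j\nu^j$,
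$$
\max_i\E\int_0^T|\beta^i_t|^2\dif t\le C2^T\theta,\qquad
\theta:=\frac{1+\cH(\mu^N_0\,|\,\nu^1\otimes\dots\otimes\nu^N)}N+\cB(\bar\nu).
$$
\end{proposition}

\begin{proof}
For $k=0,\dots,T$ put $e_k:=\max_i\E\int_0^k|\beta^i_t|^2\dif t$. This is finite by Lemma \ref{LPS} and \eqref{K3}. Let $H_k$ be the entropy of the law of $\bX^N$ with respect to $Q_{\nu^1}\otimes\dots\otimes Q_{\nu^N}$, both restricted to $[0,k]$. The reference measure is the law of the solution in $\R^{dN}$ with drift $(\bar b(t,x^i))_{i\le N}$ and initial law $\nu^1\otimes\dots\otimes\nu^N$. So Lemma \ref{Gir} gives
\begin{equation}\label{Hk}
(1+H_k)/N\le\theta+Ce_k .
\end{equation}

By \eqref{F} and $\phi_t(x,x)=0$, for almost every $t$,
\begin{align*}
\kappa_1^{-1}|\beta^i_t|\le{}&\frac1N\Big|\sum_{j\ne i}\Big(\phi_t(X^{N,i}_t,X^{N,j}_t)-(\phi_t\circledast\nu^j_t)(X^{N,i}_t)\Big)\Big|\\
&+\frac1N\big|(\phi_t\circledast\nu^i_t)(X^{N,i}_t)\big|+\big|\big(\phi_t\circledast(\bar\nu_t-\mu_t)\big)(X^{N,i}_t)\big| .
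\end{align*}
We estimate the squared norms of the three terms in $L^2(\Omega\times(k-1,k))$. The third is at most $\cB(\bar\nu)$. The second is at most $C\eps^2/N^2$, by Jensen's inequality and \eqref{K3} applied to \eqref{fw}. For the first, use Lemma \ref{LLN} with $E=\CC_k$ and
$$
\psi(w,w'):=\frac1{C\eps}\big(\phi_t(w_t,w'_t)\big)_{t\in(k-1,k)}\in L^2\big((k-1,k);\R^m\big),
$$
where $\psi:=0$ if this function is not square integrable. The hypothesis of that lemma is \eqref{Kh} applied to \eqref{fw}, and the resulting bound is $C\eps^2(1+H_k)/N$.

Together with \eqref{Hk}, these bounds give
$$
e_k\le e_{k-1}+C\eps^2e_k+C\theta .
$$
Thus $e_k\le2e_{k-1}+C\theta$. Since $e_0=0$, the claim follows.
\end{proof}

For merely chaotic initial data we also need the bias to be weakly continuous.

\begin{lemma}\label{Bias}
For every $\nu$, we have $\cB(\nu)\le CT\,\bd(\nu,\mu_0)^{\frac\alpha{1+\alpha}}$.
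\end{lemma}

\begin{proof}
Put $\varrho:=\bd(\nu,\mu_0)$; we may assume $\varrho>0$. By the Markov property, $V(t):=\|\nu_t-\mu_t\|_\var\le2$ is nonincreasing. Taking the supremum in \eqref{W1} over $|f|\le1$ gives $\int_0^1V(t)\dif t\le C\varrho$. Hence, for any $S\in(0,1]$, we have $V(t)\le C\varrho/S$ for $t\ge S$. By the Cauchy--Schwarz inequality,
$$
\big|\big(\phi_t\circledast(\nu_t-\mu_t)\big)(w_t)\big|^2\le V(t)\int|\phi_t(w_t,y)|^2\,(\nu_t+\mu_t)(\mathrm dy).
$$
Integrate separately over $[0,S]$ and $[S,T]$, applying \eqref{K3} to \eqref{fw}. This gives $\cB(\nu)\le CS^\alpha+CT\varrho/S$. Now choose $S=(\varrho/2)^{1/(1+\alpha)}$.
\end{proof}

\section{From entropy to strong convergence: Proof of Theorem \ref{Main}}\label{S6}

\begin{proof}[Proof of Theorem \ref{Main}]
Well-posedness is unaffected by scaling, so it follows from Lemmas \ref{LMV} and \ref{LPS}. We first prove the estimates for the rescaled equations.

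The process $X$ solves \eqref{SDE} with drift $\bar b$ and noise $W^1$. The particle $X^{N,1}$ is tame, is driven by $W^1$, and has drift $\bar b(t,X^{N,1}_t)+\beta^1_t$. Proposition \ref{Stab} therefore gives
\begin{equation}\label{End}
\mathcal D_N\le\e^{CT}\Big(\mathcal D^0_N+\E\int_0^T|\beta^1_t|^2\dif t\Big).
\end{equation}

(i) Condition on $\bX^N_0=(x^1,\dots,x^N)$, and apply Proposition \ref{MF} to the system started at this point, with $\nu^j=\delta_{x^j}$. The entropy term vanishes, and $\bar\nu$ is the initial empirical measure. Using Lemma \ref{Bias} and integrating against $\mu^N_0$, we get
\begin{equation}\label{E1}
\E\int_0^T|\beta^1_t|^2\dif t\le\e^{CT}\Big(\frac1N+\E\,\bd(\eta_{\bX^N_0},\mu_0)^{\frac\alpha{1+\alpha}}\Big).
\end{equation}

(ii) Apply Proposition \ref{MF} with $\nu^j=\mu_0$ for all $j$. Now the bias vanishes, so
\begin{equation}\label{E2}
\E\int_0^T|\beta^1_t|^2\dif t\le\e^{CT}\,\frac{1+\cH(\mu^N_0|\mu_0^{\otimes N})}N .
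\end{equation}

It remains to undo the scaling of Subsection \ref{S42}. That scaling multiplies squared distances by $\lambda^{-2}$, multiplies $\bd$ by at most $\lambda^{-1}$, and preserves entropy. It replaces the original horizon $T$ by $\lceil T/\lambda^2\rceil$. Since $\lambda\le1$, estimates \eqref{End}--\eqref{E2} give \eqref{R1} and \eqref{R2} for the original equations, both with the prefactor
$$\e^{C(1+T/\lambda^2)}.$$
In general this depends only on $(T,\Theta,\kappa_\phi)$. For bounded $\phi$, the choice \eqref{lam} makes it at most $C_1\e^{C_2\|\phi\|_\infty^2}$ with $C_i=C_i(T,\Theta)$.

Finally, if $\mu^N_0$ is symmetric and $\mu_0$-chaotic, then $\bd(\eta_{\bX^N_0},\mu_0)\to0$ in probability. As $\bd\le2$, the last term in \eqref{R1} tends to zero.
\end{proof}

\end{document}
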